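\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite,amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\headerblob}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\EN}{\mathsf{EN}}
\newcommand{\PAR}{\mathsf{PAR}}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\LS}{\mathsf{ls}}
\newcommand{\AS}{\mathsf{as}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\TLP}{T_{\mathrm{LP}}}
\newcommand{\NPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\UPcoUP}{\mathsf{UP}\cap\mathsf{coUP}}

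\begin{document}
\title{A Short Proof for MDPs\\ with Energy-Parity Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mayr, Schewe, Totzke and Wojtczak proved that the almost-sure and limit-sure
problems for energy-parity MDPs lie in $\NPcoNP$ and have pseudo-polynomial
algorithms. They also proved that limit-sure winning needs only finite memory,
whereas almost-sure winning can need infinite memory.

We give a short, self-contained proof of these results. A guess for the minimal
initial credits is tested by solving an ordinary parity MDP on the same states,
and is raised wherever the test fails. After a single linear program, this
procedure solves the limit-sure problem. Repeating it on the surviving states
solves the almost-sure problem.

The proof uses no games, storage objectives or tail bounds. It also improves the
running times and places both problems in $\UPcoUP$.
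\end{abstract}

\section{Introduction}

\headerblob{Context}
In a Markov decision process (MDP), some moves are chosen by a controller and
the others by chance \cite{Puterman}. An energy-parity objective puts two
demands on the controller. A resource, which the transitions consume and
replenish, must never be overdrawn, and the run must satisfy a parity
condition.

\headerblob{Our Focus and Motivation}
For each state we ask how much initial energy is needed to win with probability
$1$ (\emph{almost-surely}), and how much is needed to win with probability
arbitrarily close to $1$ (\emph{limit-surely}). The energy level is unbounded,
so these are questions about an infinite MDP. Our aim is to answer them from
textbook facts about finite ones.

\headerblob{Status Quo}
Chatterjee and Doyen \cite{CD11} proposed a reduction of the almost-sure problem
to energy-B\"uchi games. Mayr, Schewe, Totzke and Wojtczak \cite{MSTW17} showed
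that it fails for general parity conditions, because winning can require
infinite memory. They then solved both problems.

Their almost-sure algorithm combines solutions for three further objectives:
storage-parity, storage-mean-payoff and mean-payoff-parity. The first two rest
on the algorithms for energy-B\"uchi games \cite{CD12}. Their limit-sure
algorithm reduces to the almost-sure one through an extended MDP, and its
analysis draws on results about probabilistic one-counter automata and
controlled random walks. A later paper by the same authors \cite{MSTW21} treats
the almost-sure problem for stochastic games. It organises the argument around
two objectives, Gain and Bailout, and uses a strategy transfer theorem and a
tail bound for one-counter MDPs.

\smallskip
\noindent{\bf Our contributions} are the three steps of a shorter proof, which
treats the limit-sure problem first.

\smallskip\textit{1)}
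We show that the minimal limit-sure credits form the least function that passes
a simple test and is finite only on states of limit value $1$. The test is a
parity objective in a finite MDP. One linear program identifies the states of
limit value $1$.

\smallskip\textit{2)}
We compute this function by iterating a monotone operator. The same operator
verifies the answer in polynomial time, which gives $\mathsf{NP}$ and
$\mathsf{coNP}$ membership at once.

\smallskip\textit{3)}
We show that limit-sure and almost-sure credits coincide when the former are
finite at every state. The almost-sure problem is then solved by repeatedly
discarding the states of infinite limit-sure credit.

\headerblob{Related work}
The closest works are \cite{MSTW17,MSTW21}. From them we take the Gain
objective, the strategy that alternates between recharging and playing for Gain,
the outer loop that discards states, and the idea of the infinite-memory
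example. Our test replaces their storage and Bailout objectives. It is
reminiscent of the good-for-energy strategies of \cite{CD12}.

Raising a candidate until it is locally consistent is the progress measure
method, used for energy games in \cite{BCDGR11} and for mean-payoff parity games
in \cite{DJL18}. Baldan et al.\ \cite{BEKP23} use local checks to recognise
least fixed points of non-expansive maps, including those of energy games. Our
certificate is an elementary check of this kind. Unique certificates for parity
and mean-payoff games go back to \cite{Jur98}. Martingales built from the
mean-payoff linear program appear in \cite{BBEK13}. That memoryless randomised
strategies suffice for positive mean-payoff with parity is known
\cite{MSTW17,DM26}. Strongly polynomial algorithms for mean-payoff games have
recently been announced; see \cite{Comin26}, which refines an algorithm of
OpenAI. None of the results in this paragraph is used in our proofs.

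\headerblob{Outline of the Paper}
Section~\ref{sec:notations} lists the standard facts that we use, and
Section~\ref{sec:results} states the theorems. Section~\ref{sec:limit} finds the
states of limit value $1$. Section~\ref{sec:budgets} introduces the test and the
iteration. The theorems are proved in Sections~\ref{sec:ls} and~\ref{sec:as}.

\section{Notations}\label{sec:notations}

\headerblob{Markov Decision Processes}
An MDP $\M=(V_C,V_P,E,\lambda)$ is a finite directed graph in which every state
has a successor. Each state of $V=V_C\uplus V_P$ is \emph{controlled} or
\emph{probabilistic}. The edges $e$ leaving a probabilistic state have positive
rational probabilities $\lambda(e)$ that sum to $1$. States carry priorities in
$\N$, of which $d$ are distinct. Edges carry integers $\cost(e)$, and
$W=\max(1,\max_e|\cost(e)|)$. Numbers are written in binary, and $|\lambda|$ and
$|\cost|$ are the sizes of the two tables.

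A \emph{strategy} $\sigma$ maps each finite path that ends in a controlled state
to a distribution on the edges leaving that state. With an initial state $v$, it
induces a probability measure $\Prob^\sigma_v$ on \emph{runs} (infinite paths).
It has \emph{finite memory} if a finite automaton, possibly randomised,
implements it. We abbreviate memoryless deterministic to \emph{MD}.

A set $U\subseteq V$ is \emph{closed} if it contains all successors of its
probabilistic states and some successor of each of its controlled states. It
then induces an MDP $\M|U$. For $f:V\to\N\cup\{\infty\}$ let
$\dom f=\{v\mid f(v)<\infty\}$. Functions are compared pointwise.

\headerblob{Objective Functions}
The \emph{value} of a measurable set $O$ of runs at $v$ is
$\sup_\sigma\Prob^\sigma_v(O)$. The set $\PAR$ contains the runs whose least
infinitely recurring priority is even. With initial \emph{credit} $k$, the
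\emph{energy level} of a run $v_0v_1\dots$ at time $i$ is
$k+\cost(v_0\dots v_i)$, where the cost of a path is the sum over its edges. The
set $\EN(k)$ contains the runs on which this level is never negative. We write
$\val(v,k)$ for the value of $\EN(k)\cap\PAR$ at $v$, and define
\begin{align*}
\LS(v)&=\min\{k\in\N\mid \val(v,k)=1\},\\
\AS(v)&=\min\{k\in\N\mid \exists\sigma\ \Prob^\sigma_v(\EN(k)\cap\PAR)=1\},
\end{align*}
with $\min\emptyset=\infty$. Clearly $\LS\le\AS$, and more credit never hurts.
The \emph{limit-sure} and \emph{almost-sure problems} are to compute $\LS$ and
$\AS$.

\headerblob{End-Components}
An \emph{end-component} is a non-empty, strongly connected set of edges that
contains all edges leaving its probabilistic states. It is \emph{even} if the
least priority of its states is even. If two even end-components share a state,
their union is an even end-component. So the maximal even end-components within
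any given set of edges have disjoint sets of states.

\headerblob{Standard Facts}
We use Farkas' lemma, the ergodic theorem for finite irreducible Markov chains,
and the following facts.
\begin{itemize}
\item[(F1)] Under any strategy, the edges taken infinitely often almost-surely
form an end-component \cite{CY95,dA97}.
\item[(F2)] For a reachability or parity objective, a single MD strategy wins
almost-surely from all states of value $1$. These states can be computed in time
$\mathcal O(d|V||E|)$, as can the maximal even end-components within a given set
of edges \cite{CY95,dA97,CJH04}. (The algorithm performs one end-component
decomposition per even priority and one almost-sure reachability analysis, each
in time $\mathcal O(|V||E|)$.)
\item[(F3)] A supermartingale with bounded increments converges almost-surely on
the event that it is bounded below. (For each $j\in\N$, stop it when it first
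falls below $-j$ and apply the martingale convergence theorem \cite{Durrett}.)
\end{itemize}

\section{Energy-Parity Objectives and Main Results}\label{sec:results}

\begin{example}\label{ex:main}
In the MDP below, $a$ and $b$ are controlled and $r$ is probabilistic. State $b$
has priority $1$ and the other two have priority $2$. Edges are labelled with
costs, preceded by probabilities where these apply.
\begin{center}
\begin{tikzpicture}[>=stealth,auto]
\node[draw,circle,minimum size=6mm,inner sep=0] (b) at (0,0) {$b$};
\node[draw,circle,minimum size=6mm,inner sep=0] (a) at (2.2,0) {$a$};
\node[draw,rectangle,minimum size=6mm,inner sep=0] (r) at (4.4,0) {$r$};
\draw[->] (a) to[bend right] node[swap] {$+1$} (b);
\draw[->] (b) to[bend right] node[swap] {$0$} (a);
\draw[->] (a) to[bend left] node {$-1$} (r);
\draw[->] (r) to[bend left] node {$\frac13,\,0$} (a);
\draw[->] (r) edge[loop right] node {$\frac23,\,+1$} (r);
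\end{tikzpicture}
\end{center}
Always moving from $a$ to $b$ is safe but violates the parity condition. Always
moving to $r$ satisfies it and gains $1/4$ per step on average, but risks ruin
from every credit. We will see that $\AS(a)=0$, and that no finite-memory
strategy wins almost-surely.
\end{example}

Our only numerical subroutine is the linear program \eqref{eq:lp} below. It is
the usual gain--bias program for mean payoff \cite{Puterman} and has at most
$2|V|$ variables. Let $\TLP$ be a polynomial bound on the time needed to solve
it, and to evaluate the solution on every edge, for $\M$ or any restriction of
$\M$. Elsewhere we count operations on numbers of $\mathcal O(\log(|V|W))$ bits.

We call a function \emph{uniquely certifiable} if some nondeterministic
polynomial-time machine has exactly one accepting computation on each input, and
this computation outputs the function. Every polynomial-time question about such
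a function is in $\UPcoUP\subseteq\NPcoNP$. This covers the questions whether a
minimal credit is finite, at most $k$, or equal to $k$.

\begin{theorem}\label{thm:ls}
(1) The function $\LS$ is uniquely certifiable and can be computed in time
$\TLP+\mathcal O(d|E||V|^3W)$.
(2) If $k\ge\LS(v)$, then for every $\eps>0$ there is a finite-memory strategy
$\sigma$ with $\Prob^\sigma_v(\EN(k)\cap\PAR)\ge1-\eps$.
\end{theorem}

\begin{theorem}\label{thm:as}
(1) Almost-sure winning for $\EN(k)\cap\PAR$ can require infinite memory.
(2) The function $\AS$ is uniquely certifiable and can be computed in time
$|V|\cdot\TLP+\mathcal O(d|E||V|^4W)$.
\end{theorem}

\begin{remark}
In \cite{MSTW17}, gain--bias programs are charged
$\widetilde{\mathcal O}(|V|^{3.5}(|\lambda|+|\cost|)^2)$ time by appeal to
\cite{Karmarkar}. With this figure for $\TLP$, both our running times are within
the bound
\[
\widetilde{\mathcal O}\bigl(d|V|^{4.5}(|\lambda|+|\cost|)^2+d|E||V|^5W\bigr)
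\]
obtained there. The comparison holds for any linear programming algorithm: that
bound allows for $\mathcal O(d|V|)$ such programs, and we solve at most $|V|$.
\end{remark}

\section{Limit Values}\label{sec:limit}

We first ignore the size of the credit. Following \cite{MSTW21}, let
$\Gain=\PAR\cap\bigcup_k\EN(k)$. These are the runs that satisfy the parity
condition and whose accumulated cost is bounded below.

\begin{lemma}\label{lem:gain}
In time $\TLP+\mathcal O(d|V||E|)$ one can compute a closed set $L\subseteq V$
such that
\begin{enumerate}
\item some memoryless randomised strategy $\gamma$ satisfies $\Gain$
almost-surely from every state of $L$, and
\item the value of $\Gain$ is less than $1$ outside $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a variable $z_C\ge0$ for each maximal even end-component $C$, and a
variable $h(v)$ for each of its states. For $e=(u,v)\in C$ write
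$\Delta(e)=\cost(e)+h(v)-h(u)$. Minimise $\sum_C z_C$ subject to
\begin{equation}\label{eq:lp}
\begin{aligned}
\Delta(e)&\le z_C &&(e\in C\text{ leaves }V_C),\\
\textstyle\sum_{e\text{ leaves }u}\lambda(e)\Delta(e)&\le z_C
 &&(u\in V_P\text{ lies in }C),
\end{aligned}
\end{equation}
and fix an optimal solution. Call an edge $e\in C$ \emph{kept} if $z_C>0$ or
$\Delta(e)=0$. Let $\mathcal D$ be the family of maximal even end-components
within the kept edges. Let $L$ be the set of states that have value $1$ for
reaching a member of $\mathcal D$. By (F2), $L$ is closed and computable in the
stated time.

\smallskip\emph{1)}
Outside the members of $\mathcal D$, let $\gamma$ be the MD reachability
strategy from (F2). It remains to define $\gamma$ on each $D\in\mathcal D$. Let
$C$ be the maximal even end-component containing $D$.

If $z_C=0$, let $\gamma$ choose uniformly among the edges of $D$. Almost-surely
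all states of $D$ recur, so $\PAR$ holds. Since $\Delta=0$ on $D$, a path in $D$
from $u$ to $v$ costs $h(u)-h(v)$, which is bounded.

If $z_C>0$, then $D=C$. Different components share no variables, so the
constraints for $C$ have no solution with right-hand side $0$. By Farkas' lemma,
some non-negative combination of their left-hand sides is a positive constant,
independent of $h$. Write it as $\sum_{e\in C}x(e)\Delta(e)$. Then $x$ is a
\emph{flow}: it is non-negative, it splits according to $\lambda$ at
probabilistic states, and inflow equals outflow at every state because $h$
cancels. Moreover $\sum_e x(e)\cost(e)>0$.

The stationary edge frequencies of the uniform strategy on $C$ form a flow that
is positive on every edge. Adding a small multiple of it, we may assume that
$x>0$ on $C$. Let $\gamma$ choose the edges of $C$ in proportion to $x$. The
resulting Markov chain is irreducible, and its stationary edge frequencies are
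proportional to $x$. By the ergodic theorem, almost-surely all states of $C$
recur and the accumulated cost tends to $+\infty$. So $\Gain$ holds.

\smallskip\emph{2)}
Fix a strategy. It suffices to show that almost every run in $\Gain$ reaches a
member of $\mathcal D$. By (F1), we may assume that the edges which the run
takes infinitely often form an end-component $I$. It is even, so it lies in a
maximal even end-component $C$. We show that all edges of $I$ are kept, so that
$I$ lies in a member of $\mathcal D$. This is clear if $z_C>0$.

For a component $C$ with $z_C=0$, let $Y_i$ be the sum of $\Delta(e)$ over those
of the first $i$ steps that use an edge $e\in C$. By \eqref{eq:lp}, $(Y_i)$ is a
supermartingale, and its increments are bounded. On a run with $I\subseteq C$,
it differs from the accumulated cost by a bounded amount. If the run is also in
$\Gain$, then $(Y_i)$ is bounded below. By (F3) it converges on almost all such
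runs, which forces $\Delta(e)=0$ for every $e\in I$.
\end{proof}

The sets $\EN(k)\cap\PAR$ increase to $\Gain$. Hence for every $\eps>0$ there is
a $k_\eps\in\N$ such that
\begin{equation}\label{eq:keps}
\Prob^\gamma_v(\EN(k_\eps)\cap\PAR)\ge1-\eps\quad\text{for all }v\in L.
\end{equation}
Together with part 2), this shows that $L$ consists of the states whose
\emph{limit value} $\sup_k\val(v,k)$ is $1$. In particular,
$\dom\LS\subseteq L$.

\section{Energy Budgets}\label{sec:budgets}

Suppose that $f(v)$ is our guess for the credit needed at $v$. To test it, we
start with exactly that credit. We declare a win as soon as the energy level
exceeds the guess for the current state, and a loss as soon as it falls short.

\begin{definition}
Let $f:V\to\N\cup\{\infty\}$. The \emph{surplus} at time $i$ of a run
$v_0v_1\dots$ with $v_0\in\dom f$ is
\[
f(v_0)+\cost(v_0\dots v_i)-f(v_i)\ \in\ \Z\cup\{-\infty\}.
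\]
The run belongs to $\Test(f)$ if its first non-zero surplus is positive, or if
all its surpluses are zero and it is in $\PAR$. A state $u\in\dom f$
\emph{passes} for $f$ if some strategy satisfies $\Test(f)$ almost-surely from
$u$. We call $f$ a \emph{budget} if all states of $\dom f$ pass.
\end{definition}

The \emph{slack} of an edge $(u,v)$ with $u\in\dom f$ is
$f(u)+\cost(u,v)-f(v)$. This is the amount by which the edge changes the
surplus. Restrict $\M$ to $\dom f$, redirecting the edges of positive slack to a
winning sink and those of negative slack to a losing sink. Then $\Test(f)$
becomes the parity objective of this finite MDP, which we call $\M_f$. So
passing depends only on the signs of the slacks. By (F2), a state passes as soon
as $\Test(f)$ has value $1$ there, and the passing states can be found in time
$\mathcal O(d|V||E|)$.

\begin{lemma}\label{lem:charge}
If $f$ is a budget, then $\dom f$ is closed, and there is an MD strategy $\beta$
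with the following properties from every $v\in\dom f$ and every credit
$k\ge f(v)$.
\begin{enumerate}
\item Whenever a state $u$ is visited, the energy level is at least $f(u)$.
\item Almost-surely, $\PAR$ holds or the energy level tends to $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be an MD strategy that wins $\M_f$ almost-surely from all of
$\dom f$, and play it in $\M$. No state of $\dom f$ can move to the losing sink
under $\beta$, so only edges of non-negative slack are taken. Thus $\dom f$ is
closed and the surplus never decreases, which gives 1).

Since $\beta$ is memoryless, almost-surely every suffix of the run is in
$\Test(f)$. If some suffix has only edges of slack zero, then $\PAR$ holds.
Otherwise the surplus increases infinitely often, and the energy level is at
least the surplus.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f\le g$ and $f(u)=g(u)<\infty$. If $u$ passes for $g$, then it passes for
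$f$.
\end{lemma}

\begin{proof}
On a run from $u$, each surplus for $f$ is at least the corresponding surplus
for $g$. So if the run is in $\Test(g)$, it is in $\Test(f)$.
\end{proof}

The constant $\infty$ is a budget, and by Lemma~\ref{lem:compare} so is the
pointwise minimum of all budgets. Every MDP therefore has a \emph{least budget}.

\begin{lemma}\label{lem:compute}
The least budget $\mu$ is uniquely certifiable and can be computed in time
$\mathcal O(d|E||V|^3W)$.
\end{lemma}

\begin{proof}
Put $n=|V|$ and $K=n(W+1)$.

\smallskip\emph{The finite values of $\mu$ are below $K$.}
Suppose that $\mu$ takes a finite value $t>0$ but no value in $[t-W-1,t-1]$.
Lower all finite values $\ge t$ by one. A lowered value and a smaller, unlowered
one differ by more than $W$, both before and after this change. So no slack
changes sign and we obtain a smaller budget, which is impossible. Hence every
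positive finite value has another value at most $W+1$ below it, and the bound
follows.

\smallskip\emph{The iteration.}
For $f:V\to\N$ define
\[
G(f)(u)=\begin{cases}
\min(f(u),2K)&\text{if $u$ passes for $f$,}\\
\min(f(u)+1,2K)&\text{otherwise.}
\end{cases}
\]
The operator $G$ is monotone. Indeed, let $f\le f'$. If $f(u)<f'(u)$, then
adding one cannot overtake $f'(u)$, and if $f(u)=f'(u)$, then
Lemma~\ref{lem:compare} applies. By the same argument, $f\le\mu$ implies
$G(f)\le\mu$. Adding a constant $c\in\N$ changes no slack, so
\begin{equation}\label{eq:shift}
G(f+c)\le G(f)+c.
\end{equation}
The iterates $0,G(0),G^2(0),\dots$ increase. Within $2Kn$ steps they reach the
least fixed point $g$ of $G$, and $g\le\mu$. This takes time
$\mathcal O(Kn\cdot d|V||E|)$, as required.

\smallskip\emph{Reading off $\mu$.}
We claim that $\mu(u)=g(u)$ if $g(u)\le K$, and that $\mu(u)=\infty$ otherwise.
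The second case follows from $g\le\mu$ and the bound on $\mu$.

For the first case, one of the $n+1$ disjoint intervals $(t,t+W]$ with
$t=K,K+W,\dots,K+nW$ contains no value of $g$. Fix such a $t$ and note that
$t<2K$. Obtain $g'$ from $g$ by replacing all values above $t$ with $\infty$.
Edges that leave $\dom g'$ have negative slack for both functions, so
$\Test(g)$ and $\Test(g')$ agree on runs starting in $\dom g'$. The states of
$\dom g'$ pass for $g$, because $G(g)=g$ and their values are below $2K$. Hence
$g'$ is a budget and $g\le\mu\le g'$, which proves the claim.

\smallskip\emph{The certificate.}
Guess $f:V\to\{0,\dots,2K\}$, put $f^-=\max(f-1,0)$, and check in polynomial
time that
\[
G(f)=f\quad\text{and}\quad G^n(f^-)=f.
\]
We show that $g$ is the only successful guess. The iterates of $g^-$ increase
and stay at most $g$. So they reach a fixed point within $n$ steps, and this
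must be the least one, $g$.

Conversely, let $f$ succeed. It is a fixed point, so $f\ge g$. Suppose that
$c=\max_u(f(u)-g(u))\ge1$. Then $f^-\le g+c-1$. Monotonicity and
\eqref{eq:shift} give $f=G^n(f^-)\le g+c-1$, contradicting the choice of $c$.
\end{proof}

\section{Limit-Sure Energy-Parity}\label{sec:ls}

We now identify $\LS$ as the least budget whose domain lies in $L$.

\begin{lemma}\label{lem:necessary}
The function $\LS$ is a budget.
\end{lemma}

\begin{proof}
Let $f=\LS$ and $u\in\dom f$, and let $B$ be $W$ plus the largest finite value
of $f$. There are finitely many pairs $(v,j)$ with $0\le j\le B$ and $j<f(v)$,
and each has $\val(v,j)<1$. Choose $\eta\in(0,1]$ such that
$\val(v,j)\le1-\eta$ for all of them.

Play any strategy $\sigma$ from $u$ with credit $f(u)$. There are two ways to
fail $\Test(f)$. Either all surpluses are zero and $\PAR$ fails, or the first
non-zero surplus is negative. In the latter case the run is then in a state $v$
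with an energy level $j<f(v)$. Also $j\le B$, because the previous surplus was
zero. Given such a prefix, the energy-parity objective fails with probability at
least $\eta$ (and surely if $j<0$). Therefore
\[
\eta\cdot\bigl(1-\Prob^\sigma_u(\Test(f))\bigr)
\le 1-\Prob^\sigma_u\bigl(\EN(f(u))\cap\PAR\bigr).
\]
The right-hand side can be made arbitrarily small, since $\val(u,f(u))=1$. So
$\Test(f)$ has value $1$ at $u$, and $u$ passes.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $f$ be a budget with $\dom f\subseteq L$, let $k\ge f(v)$ and let $\eps>0$.
Then some finite-memory strategy satisfies $\EN(k)\cap\PAR$ from $v$ with
probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Play the strategy $\beta$ of Lemma~\ref{lem:charge} until the energy level is at
least $k_\eps$, and play $\gamma$ from then on. It suffices to remember the
level until the switch, which takes $k_\eps+1$ memory modes in total.

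Under $\beta$ the level is never negative and the run stays in
$\dom f\subseteq L$. Runs that never switch have bounded energy, so almost all
of them satisfy $\PAR$. After a switch, the objective holds with conditional
probability at least $1-\eps$, by \eqref{eq:keps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
By Lemma~\ref{lem:necessary}, $\LS$ is a budget, and we have seen that
$\dom\LS\subseteq L$. By Lemma~\ref{lem:sufficient} it is the least such budget,
and (2) holds.

For functions with domain in $L$, the edges leaving $L$ have slack $-\infty$.
They start in controlled states, so deleting them does not affect which states
pass. Hence $\LS$ is the least budget of $\M|L$, extended by $\infty$. Part (1)
now follows from Lemmas~\ref{lem:gain} and~\ref{lem:compute}.
\end{proof}

\begin{remark}
The strategies in part (2) can also be made deterministic. The probabilities of
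$\gamma$ can be taken rational. At each controlled state, replace the random
choice by cycling through a finite list of edges with the same proportions.
Once the run is in some $D\in\mathcal D$, its set of recurring states is
almost-surely closed under the edges of $D$, so it contains all states of $D$.
Almost-surely, every accumulation point of the edge frequencies is a flow with
the proportions of $\gamma$, and so equals the stationary frequencies under
$\gamma$. Thus $\Gain$ still holds almost-surely, and \eqref{eq:keps} follows as
before.
\end{remark}

\section{Almost-Sure Energy-Parity}\label{sec:as}

The strategy of Lemma~\ref{lem:sufficient} gambles once. If every state has a
finite budget, it can abandon an unlucky gamble in time and try again.

\begin{lemma}\label{lem:retry}
If $\LS$ is finite at every state, then $\AS=\LS$.
\end{lemma}

\begin{proof}
Here $L=V$, and $f=\LS$ is a budget by Lemma~\ref{lem:necessary}. Let $\beta$ be
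its strategy from Lemma~\ref{lem:charge}, and put $B=W+\max_v f(v)$. Start at
$v$ with credit $f(v)$ and alternate between two phases:
\begin{itemize}
\item play $\beta$ until the energy level is at least $B+k_{1/2}$;
\item play $\gamma$ until the energy level is below $B$.
\end{itemize}
At each state $u$ the level is at least $f(u)\ge0$. Steps of $\beta$ preserve
this invariant, and steps of $\gamma$ end at a level of at least $B-W$. So the
energy condition holds surely.

By \eqref{eq:keps}, each $\gamma$-phase lasts forever with probability at least
$1/2$, whatever happened before. So almost-surely some phase is the last. An
endless $\gamma$-phase almost-surely satisfies $\PAR$ by Lemma~\ref{lem:gain}.
An endless $\beta$-phase has bounded energy, so it almost-surely satisfies
$\PAR$ by Lemma~\ref{lem:charge}. Hence $\AS\le\LS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
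(1) Consider Example~\ref{ex:main}. Always moving from $a$ to $r$ satisfies
$\Gain$ almost-surely, so $L=V$. Moving from $a$ to $b$ shows that the constant
$0$ is a budget. Lemmas~\ref{lem:sufficient} and~\ref{lem:retry} give
$\AS=\LS=0$.

Now take a finite-memory strategy that satisfies $\PAR$ almost-surely. It
induces a finite Markov chain. Consider a reachable bottom strongly connected
component of this chain. It cannot contain a copy of $b$, so within it the
strategy always moves from $a$ to $r$. Chance can always move from $r$ to $a$.
Thus, for every $j$, with positive probability the run enters this component and
then follows the cycle $a\,r\,a$, of cost $-1$, for $j$ consecutive rounds. No
credit survives this for all $j$.

(2) Compute $\LS$ and let $U=\dom\LS$. If $U=V$, then $\AS=\LS$ by
Lemma~\ref{lem:retry}. Otherwise we continue with $\M|U$, which is an MDP by
Lemmas~\ref{lem:charge} and~\ref{lem:necessary}.

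This step is sound. Outside $U$ we have $\AS\ge\LS=\infty$. An almost-surely
winning strategy still wins almost-surely after every path of positive
probability, with the current energy level as credit. So it visits only states
where $\AS$ is finite, and never leaves $U$. Hence $\AS$ takes the same values
on $U$ in $\M$ and in $\M|U$.

Each round either stops or removes a state, so at most $|V|$ applications of
Theorem~\ref{thm:ls}(1) are needed. This gives the time bound. Running their
unambiguous machines one after another shows that $\AS$ is uniquely
certifiable.
\end{proof}

\section{Conclusions and Future Work}

The minimal limit-sure credits are the least budget on the states of limit value
$1$, and the minimal almost-sure credits arise by repeating this computation
until no state is lost. The numerical transition probabilities enter only
through the linear program of Lemma~\ref{lem:gain}. The running time depends on
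$W$, rather than on its length in bits, only through the iteration in
Lemma~\ref{lem:compute}. We have not investigated whether the recent methods for
mean-payoff games \cite{Comin26} can replace that iteration and so give
polynomial time.

\end{document}
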